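\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\vb}{\vec b}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\lp}{\underline p}
\newcommand{\lr}{\underline\rho}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}

\title[A short proof of the Hele-Shaw limit with a drift]{A short proof of the Hele-Shaw limit\\ for the porous medium equation with a drift}
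\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim, Po\v z\'ar and Woodhouse on the stiff pressure limit of
the porous medium equation with a drift and a source. An explicit change of the unknown yields the
free boundary law, a pair of concentric balls yields the comparison principle, and one differential
inequality yields the positivity of the pressure. We obtain the $L^1$ and locally uniform
convergence, the uniqueness of the congested zone, and the bound on its perimeter.
\end{abstract}

\maketitle

\section{Introduction}

Consider the solution $\rho_m\ge0$ of
\begin{equation}\label{pme}
\rho_t-\Delta(\rho^m)+\divo(\rho\vb)=f\rho\quad\text{in }Q:=\Rn\times(0,\infty)
\end{equation}
with initial data $\rho^0_m\in L^1(\Rn)$, and its pressure $p_m=P_m(\rho_m):=\frac m{m-1}\rho_m^{m-1}$.
We work in the setting of \cite{KPW}: the drift $\vb\in C^2(\cl Q)$ is Lipschitz in $x$ with
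constant $L$, the source $f\in C(\cl Q)$ is bounded, and
\begin{equation}\label{F}
F:=f-\divo\vb>0\quad\text{in }\cl Q .
\end{equation}
The bounds on $\vb$ and $f$ are needed only on bounded time intervals. We write $\Lambda:=\sup F$ and
$D:=\partial_t+\vb\cdot\nabla$, so that the density and the pressure solve
\begin{equation}\label{pressure}
D\rho=\Delta(\rho^m)+F\rho,\qquad Dp=(m-1)p(\Delta p+F)+|\nabla p|^2 .
\end{equation}

We call an initial density \emph{regular} if
\begin{equation}\label{initial}
\rho^0=\max(\chi_{\Omega^0},\rho^{E,0}),
\end{equation}
where $\rho^{E,0}\in C_c(\Rn;[0,1])$ and $\Omega^0$ is compact with
$\Omega^0=\cl{\interior\Omega^0}\cup\{\rho^{E,0}=1\}$. The class in \cite{KPW} is the case
$\rho^{E,0}<1$. The \emph{external density} $\rho^E$ solves $D\rho^E=F\rho^E$ with initial value
$\rho^{E,0}$. The problem that arises as $m\to\infty$ is
\begin{equation}\label{hs}
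\left\{\begin{aligned}
-\Delta p&=F&&\text{in }\{p>0\},\\
V&=\frac{|\nabla p|}{(1-\rho^E)_+}+\vb\cdot\nu&&\text{on }\partial\{p>0\},
\end{aligned}\right.
\end{equation}
where $V$ is the velocity of $\{p>0\}$ in the direction of its outer normal $\nu$. Our aim is a
short proof of the following result, which is \cite[Theorem~1.1]{KPW}.

\begin{theorem}\label{main}
Let $\rho^0$ be regular and let $\rho^0_m\to\rho^0$ in $L^1(\Rn)$. There is a viscosity solution $p$
of \eqref{hs} with initial density $\rho^0$ (Definition~\ref{def:visc}) such that the following holds for
\[
\Omega:=\cl{\{p>0\}},\qquad \rho:=\chi_\Omega+\rho^E\chi_{\Omega^{\mathsf c}} .
\]
\begin{itemize}
\item[(a)] (Proposition~\ref{pr:L1}, Corollary~\ref{co:unique}) $\rho_m\to\rho$ in $L^1_{loc}(\cl Q)$,
and in $L^1(\Rn)$ at each time. All viscosity solutions with initial density $\rho^0$ have the same
congested zone $\Omega$.
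\item[(b)] (Corollary~\ref{co:density}) If $\rho^0_m$ also satisfies the envelope condition
\eqref{envelopes}, then $\rho_m\to\rho$ locally uniformly in $\cl Q\setminus\partial\Omega$, and hence in
$\cl Q\setminus\partial\{p>0\}$.
\item[(c)] (Corollary~\ref{co:pressure}) For the data in (b), $p_m\to p$ locally uniformly in
$Q\setminus\Omega$, and in every open set $\mathcal N\subset Q$ where $\Omega$ is sufficiently regular
in the sense of Corollary~\ref{co:pressure}. This includes the case of Lipschitz boundaries.
\item[(d)] (Proposition~\ref{pr:perimeter}) Let $F$ be Lipschitz in $x$, $\rho^0\in BV(\Rn)$ and $t>0$.
If $\mathcal N\subset\Rn$ is open and $\rho^E(\cdot,t)\le1-\delta$ in
$\mathcal N\setminus\{p(\cdot,t)>0\}$ for some $\delta>0$, then $\Per(\{p(\cdot,t)>0\},\mathcal N)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{re:statement}
In \cite{KPW}, parts (c) and (d) are summaries of Corollary~4.11 and Proposition~5.2 there. Our
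hypotheses are those of these two results, or weaker.

The uniqueness in (a) needs a precise initial condition. The definition in \cite{KPW} only
prescribes the slice of $\cl{\{u>0\}}$ at $t=0$, and with this alone uniqueness is false
(Remark~\ref{re:example}). The proof there also uses that the support of $u$ is bounded on bounded
time intervals, that $u_*(\cdot,0)>0$ in $\interior\Omega^0$, and that $|\partial\Omega^0|=0$. We write
the first condition into Definition~\ref{def:visc} and replace the other two by their consequence
\eqref{attain}. Nothing is assumed about $|\partial\Omega^0|$.
\end{remark}

\subsection*{Literature}
Without a drift, the limit was studied in \cite{CF,K,PQV}, and the velocity law with an external
density was obtained in \cite{KP,MPQ}. Patch solutions with a potential drift were treated in
\cite{AKY}. The proof of Theorem~\ref{main} in \cite{KPW} takes its barriers from a convergence theorem
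for radial solutions in \cite{KP}. It then compares the half-relaxed limits by means of sup- and
inf-convolutions, adapts that argument to viscosity solutions, and concludes by Perron's method.

Later approaches use distributional solutions. They give $L^1$ convergence without \eqref{F}, under
other assumptions on the data \cite{DS,GKM,Ig,Chu}. For smoother coefficients, Aronson--B\'enilan
estimates also give an almost everywhere description of the limit density \cite{Chu} and the
convergence of free boundaries \cite{ToZ}. As far as we know, these works contain neither (b) nor
the uniqueness among viscosity solutions, and \cite{KPW} is the only earlier proof of the whole theorem.

\subsection*{Main ingredients of the proof}
We keep three ideas from \cite{KPW}: half-relaxed limits, barriers that follow a streamline, and the
combination of strictly ordered data with the $L^1$ contraction. No result of \cite{KPW} or \cite{KP}
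is used. Their technical core is replaced by three short arguments.

The first is the \emph{shifted pressure} $\int^\rho ms^{m-1}(s-a)^{-1}ds$, where $a$ stands for the
external density (Lemma~\ref{le:shift}). It satisfies nearly the same equation as $p_m$, and it
approximates $p_m/(1-a)$. Each test function for \eqref{hs} thus gives an explicit barrier for
\eqref{pme}. The inverse of this map is a traveling wave profile, and composing such profiles with
test functions is familiar from front propagation \cite{BS}; see \cite{DLP} for traveling waves in
the stiff limit.

The second is a \emph{hole-filling lemma}, uniform in $m$ (Lemma~\ref{le:fill}): if the density is
close to $1$ in mean near a point, then the pressure is positive at all later times on the streamline
through it. This one statement gives the monotonicity along streamlines, the nucleation, and the
uniform convergence inside $\Omega$. The energy is of the type used in \cite{AL}, and the extinction
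argument is in the spirit of \cite{ADS}.

The third is a \emph{direct comparison principle} (Theorem~\ref{th:comparison}). As in
\cite{CR,CL,TuZ}, we look at a closest pair of points on the two free boundaries; we find it with the
quartic penalization of \cite{ES}. Those works interpose $C^{1,1}$ sets by Ilmanen's lemma. We only
need two balls around the midpoint of the pair, and the triangle inequality.

The $BV$ estimate behind (d) is the known one, see \cite{PQV,DS,Chu}.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the notions of solution and puts the definition of viscosity
solutions in local form. Section~\ref{sec:limits} contains the three arguments above.
Parts (a)--(c) are proved in Section~\ref{sec:convergence} and part (d) in Section~\ref{sec:bv}.
The appendix is needed only in (b) and (c), and only if the initial pressures or their supports are
not bounded uniformly in $m$.

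\section{Preliminaries}\label{sec:prelim}

We write $A_t:=\{x:(x,t)\in A\}$, and $u^*$, $u_*$ for the upper (USC) and lower (LSC) semi-continuous
envelopes. Boundaries are relative to $\cl Q$. A \emph{strip} is a set $\Rn\times[0,T]$. Inequalities
such as $-\Delta u\le F$ are meant in the viscosity sense; equivalently, $u$ minus a local Newtonian
potential of $F$ is subharmonic.

\subsection{Half-relaxed limits and streamlines}
The half-relaxed limits of a sequence $u_m$ are
\[
\bar u(z):=\limsup_{m\to\infty,\ z'\to z}u_m(z'),\qquad
\underline u(z):=\liminf_{m\to\infty,\ z'\to z}u_m(z').
\]
On a relatively open set where they agree, $u_m$ converges locally uniformly. The envelope condition
on the initial data is
\begin{equation}\label{envelopes}
(\rho^0)_*(x)\le\liminf_{m\to\infty,\ y\to x}\rho^0_m(y),\qquad
\limsup_{m\to\infty,\ y\to x}\rho^0_m(y)\le(\rho^0)^*(x)=\rho^0(x).
\end{equation}

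A \emph{streamline} is a solution of $X'=\vb(X,t)$. It satisfies
\begin{equation}\label{stream}
\bigl|D|x-X(t)|^2\bigr|\le2L|x-X(t)|^2,\qquad
\rho^E(X(t),t)=\rho^{E,0}(X(0))\,e^{\int_0^tF(X(s),s)ds}.
\end{equation}
A set is \emph{invariant} if no streamline leaves it forward in time. A \emph{tube} is a set
$\{|x-X(t)|<r,\ t_1<t\le t_2\}$; we say that it is a tube \emph{at} the point $(X(t_2),t_2)$.
Envelopes and half-relaxed limits at this point involve slightly later times. Strict inequalities on
the parabolic boundary persist when a tube is prolonged a little, and we prolong it without comment
when this is needed.

\subsection{Solutions of the porous medium equation}
We use the following standard facts for fixed $m$; see \cite{V,DiB}, and \cite{Chu,ToZ} for the
equation with a drift. Nonnegative $L^1$ data generate a unique weak solution in
$C([0,\infty);L^1(\Rn))$. It is the increasing limit of the solutions with truncated data, and it is
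continuous wherever it is locally bounded in $Q$. It is a limit of smooth positive solutions of
regularized problems, so a priori estimates may be derived for smooth solutions. The comparison
principle with sub- and supersolutions holds, globally and in bounded space-time domains. Finally,
Kato's inequality gives $\frac d{dt}\int|\rho-\tilde\rho|\le\int|f\rho-\tilde f\tilde\rho|$ for solutions with
sources $f$ and $\tilde f$. Hence, for $t\le T$ and with $C$ independent of $m$,
\begin{equation}\label{contraction}
\|(\rho-\tilde\rho)(\cdot,t)\|_{L^1}\le
C\bigl(\|(\rho-\tilde\rho)(\cdot,0)\|_{L^1}+\|f-\tilde f\|_\infty\|\rho(\cdot,0)\|_{L^1}\bigr).
\end{equation}

\subsection{Viscosity solutions}
Let $E=U\cap\{t\le\tau\}$, with $U$ open and bounded and $\cl E\subset Q$, and put
$\partial_PE:=\cl E\setminus E$. Let $\phi$ be $C^{2,1}$ near $\cl E$, with $\nabla\phi\ne0$ on $\{\phi=0\}$.
It is a \emph{superbarrier} if, in $\cl E$,
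\[
-\Delta\phi>F\ \text{ on }\{\phi\ge0\},\qquad \rho^E<1\ \text{ on }\{\phi\le0\},\qquad
(1-\rho^E)_+D\phi>|\nabla\phi|^2\ \text{ on }\{\phi=0\}.
\]
It is a \emph{subbarrier} if $-\Delta\phi<F$ on $\{\phi\ge0\}$ and $(1-\rho^E)_+D\phi<|\nabla\phi|^2$ on
$\{\phi=0\}$.

\begin{definition}\label{def:visc}
Let $u,v:Q\to[0,\infty)$. The pair $(u,\Sigma)$ is a \emph{subsolution} of \eqref{hs} if $u$ is USC,
$\Sigma\subset\cl Q$ is closed and contains $\{u>0\}$, and every superbarrier with $u<\phi$ on
$\Sigma\cap\partial_PE$ satisfies $u<\phi$ on $\Sigma\cap E$.

The function $v$ is a \emph{supersolution} if it is LSC, $\{\rho^E\ge1\}\cap Q\subset\cl{\{v>0\}}$, and
every subbarrier with $\phi<v$ on $\partial_PE$ satisfies $\phi<v$ in $E$.

The function $u$ is a \emph{viscosity solution} if $u_*$ is a supersolution and $(u^*,S)$ is a
subsolution, where $S:=\cl{\{u_*>0\}}$ is its \emph{congested zone}. It has \emph{initial density}
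$\rho^0$ if $S$ is bounded in strips, $S_0=\Omega^0$, and
\begin{equation}\label{attain}
|\Omega^0\setminus\{u_*(\cdot,t)>0\}|\to0\quad\text{as }t\to0 .
\end{equation}
\end{definition}

Note that $S=\cl{\{u>0\}}=\cl{\{u^*>0\}}$. Apart from the initial condition discussed in
Remark~\ref{re:statement}, this is \cite[Definition~3.26]{KPW}. There $\cl E$ may touch $\{t=0\}$ and the
envelopes are taken relative to $E$. This makes no difference, since strict inequalities persist near
$\partial_PE$ and $E$ can be shrunk.

One explicit function controls how fast a hole can close.

\begin{lemma}\label{le:hole}
For each $M\ge1$ there are $A,c>0$ such that, for every streamline $X$, $t_1\ge0$ and $r\in(0,1]$,
\[
\phi:=A\Bigl[e^{-2n}\Bigl(1+\frac{t-t_1}{cr^2}\Bigr)-e^{-4ny}\Bigr],\qquad y:=\frac{|x-X(t)|^2}{r^2},
\]
has the following properties for $y\le1$ and $t_1\le t\le t_1+cr^2$:
\[
\phi<0\ \text{ if }y\le\tfrac14,\qquad -\Delta\phi>M\ \text{ if }y\ge\tfrac14,\qquad
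\phi>M\ \text{ if }y=1,\qquad D\phi>M(1+|\nabla\phi|^2).
\]
\end{lemma}

\begin{proof}
We have $2e^{-2n}<e^{-n}$ and $-\Delta\phi=8n^2Ar^{-2}(8y-1)e^{-4ny}$. Moreover $|\nabla\phi|\le8nA/r$ and
$D\phi\ge A(e^{-2n}c^{-1}r^{-2}-8nL)$. Take $A$ large and then $c$ small.
\end{proof}

In the next lemma, $z\in Q$ and $\phi$ is any $C^{2,1}$ function with $\phi(z)=0$ and $\nabla\phi(z)\ne0$.

\begin{lemma}[Local form]\label{le:local}
Let $u\ge0$ be USC and let $\Sigma\supset\{u>0\}$ be closed. Then $(u,\Sigma)$ is a subsolution if and only if
\begin{itemize}
\item[(A1)] $-\Delta u(\cdot,t)\le F(\cdot,t)$ in $\Rn$ for all $t>0$;
\item[(A2)] each $(x,t)\in\Sigma\cap Q$ with $\rho^E(x,t)<1$ is a limit of points of $\Sigma$ at earlier times;
\item[(A3)] if $z\in\Sigma$ and $u\le\phi$ on $\Sigma$ in a tube at $z$, then
$(1-\rho^E)_+D\phi\le|\nabla\phi|^2$ at $z$.
\end{itemize}
In this case the points in {\rm(A2)} satisfy
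\begin{equation}\label{sqrt}
\dist(x,\Sigma_{t-s})=O(\sqrt s)\quad\text{as }s\downarrow0 .
\end{equation}
An LSC function $v\ge0$ is a supersolution if and only if
\begin{itemize}
\item[(B1)] $-\Delta v(\cdot,t)\ge F(\cdot,t)$ in $\{v(\cdot,t)>0\}$ for all $t>0$;
\item[(B2)] $\{v>0\}$ is invariant and contains $\{\rho^E>1\}\cap Q$;
\item[(B3)] if $v(z)=0$ and $\phi\le v$ in a tube at $z$, then $(1-\rho^E)_+D\phi\ge|\nabla\phi|^2$ at $z$.
\end{itemize}
Moreover, it suffices to check Definition~\ref{def:visc} for tubes $E$.
\end{lemma}

\begin{proof}
\emph{1. Necessity, using only tubes.} If (A1) fails, a smooth $\psi(x)$ with $-\Delta\psi>F$ touches
$u(\cdot,t_0)$ strictly from above at some $x_0$. Since $\psi\ge0$ has no local minimum, $\psi(x_0)>0$.
If (B1) fails, some $\psi$ with $-\Delta\psi<F$ touches $v(\cdot,t_0)$ strictly from below at a point
$x_0$ where $v>0$. On a thin tube at $(x_0,t_0)$ consider, respectively,
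\begin{equation}\label{elliptic}
e^{K(t_0-t)}(\psi-\e)\qquad\text{and}\qquad e^{-K(t_0-t)}(\psi+\e).
\end{equation}
Take $\e$ small, then the tube short, then $K$ large. These functions are positive barriers, strictly
ordered with $u$ or $v$ on $\partial_PE$ and in the opposite order at $(x_0,t_0)$. This is a contradiction.

For \eqref{sqrt}, which implies (A2), let $M$ bound $u$, $F$ and $1/(1-\rho^E)$ near $(x,t)$. The
function of Lemma~\ref{le:hole} is a superbarrier on the tube at $(x,t)$ of small radius $r$ and
length $s=cr^2$. It is negative at $(x,t)\in\Sigma$, so $\Sigma$ must meet the bottom of the tube.

For (B2), start from a point $(X(t_1),t_1)$ of $\{v>0\}$ and use $\e(R(t)^2-|x-X(t)|^2)$, with $R(t_1)$
and $\e$ small. This is a subbarrier if $R'=-LR$, which proves the invariance. Inside $\{\rho^E>1\}$
it is a subbarrier for every smooth $R>0$. As $\{v>0\}$ is dense there, any point of $\{\rho^E>1\}$ can be
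reached from a nearby earlier point of $\{v>0\}$.

For (A3) and (B3) put
\begin{equation}\label{perturb}
\psi_\pm:=\beta\phi\mp K\phi^2\pm|(x,t)-z|^2\mp\e .
\end{equation}
At $z$, the first derivatives of $\psi_\pm$ are those of $\beta\phi$, and $\mp\Delta\psi_\pm$ is as large as we
wish if $K$ is large. If we next choose a small tube $E$ at $z$, and then $\e>0$ small, the hypotheses of
(A3) and (B3) give, respectively,
\begin{equation}\label{boundary}
\beta_0u<\psi_+\ \text{ on }\Sigma\cap\partial_PE\ \text{ if }\beta>\beta_0>0,\qquad
\psi_-<\beta_0v\ \text{ on }\partial_PE\ \text{ if }0<\beta<\beta_0 .
\end{equation}
If the conclusion of (A3) or (B3) fails, then $\psi_\pm$ is a barrier for $\beta$ close to $\beta_0=1$. This
contradicts $\psi_\pm(z)=\mp\e$.

\emph{2. Sufficiency.} Suppose that a superbarrier $\phi$ violates the definition, and let $t_0$ be the
first time in the compact set $\mathcal C:=\{u\ge\phi\}\cap\Sigma\cap\cl E\subset E$. By (A2), $\phi\ge0$ on
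$\mathcal C\cap\{t=t_0\}$. Let $z$ maximize $u-\phi$ on this slice. If $u(z)>0$, then $z$ is a local maximum of
$(u-\phi)(\cdot,t_0)$, contrary to (A1). Hence $u(z)=\phi(z)=0$ and $u\le\phi$ on $\Sigma\cap E\cap\{t\le t_0\}$,
contrary to (A3).

For a subbarrier take $\mathcal C:=\{\phi\ge v\}\cap\cl E$, and let $z$ maximize $\phi-v$ on its first slice.
By (B1), $v(z)=0$. By (B2), $v$ vanishes on the streamline before $z$, so $\phi(z)=0$. This contradicts
(B3). Finally, $\{\rho^E\ge1\}\subset\cl{\{\rho^E>1\}}$ by \eqref{F} and \eqref{stream}.
\end{proof}

\section{From PME to HS, and a comparison principle}\label{sec:limits}

\subsection{The shifted pressure}
Given a constant $\theta$ and a function $a=a(t)\in[0,\theta)$, define
\begin{equation}\label{Psi}
\Psi_m(\rho,t):=\int_\theta^\rho\frac{ms^{m-1}}{s-a}\,ds=\int_\theta^\rho\frac s{s-a}\,dP_m(s),\qquad\rho>a .
\end{equation}
If $a>0$ this is an increasing bijection of $(a,\infty)$ onto $\R$, and we set $\Psi_m=-\infty$ for
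$\rho\le a$. If $a\equiv0$, then $\Psi_m=P_m-P_m(\theta)$ on $[0,\infty)$. For $\phi\in C^{2,1}$ define
$\varrho=\varrho_m[\phi]$ by $\Psi_m(\varrho,t)=\phi$, with $\varrho=0$ where $a\equiv0$ and $\phi\le-P_m(\theta)$.
Thus $\varrho\le\theta$ exactly where $\phi\le0$.

Suppose that $\sup a<\theta<1$. The measure $dP_m$ concentrates at $s=1$ on any range where $P_m$ is
bounded. Therefore, uniformly for bounded $P_m(\rho)$,
\begin{equation}\label{asymp}
\Psi_m(\rho,t)\le\frac{P_m(\rho)}{1-a}+o(1),\quad
\text{with equality if $a\equiv0$ or if $\rho-a$ has a positive lower bound.}
\end{equation}

\begin{lemma}\label{le:shift}
Let $\varrho=\varrho_m[\phi]$.
\begin{itemize}
\item[(a)] If $a$ is constant, $D\phi\le|\nabla\phi|^2$ and $\Delta\phi\ge0$, then $\varrho$ is a subsolution of \eqref{pme}.
\item[(b)] If $a>0$ and $a'=\Lambda a$, then $\varrho$ is a supersolution of \eqref{pme} wherever
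\begin{equation}\label{super}
D\phi-|\nabla\phi|^2\ge m\varrho^{m-1}\Bigl(\Delta\phi+\frac{\Lambda\theta}{\theta-a}\Bigr).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa:=m\varrho^{m-1}$. From $\nabla\varrho^m=\kappa\nabla\varrho=(\varrho-a)\nabla\phi$ we obtain, where $\varrho>0$,
\[
\frac\kappa{\varrho-a}\bigl(D\varrho-\Delta\varrho^m-F\varrho\bigr)
=D\phi-|\nabla\phi|^2-\kappa\Delta\phi-\frac{\kappa F\varrho}{\varrho-a}-\partial_t\Psi_m(\varrho,t).
\]
This gives (a). If $a\equiv0$, the boundary of $\{\varrho>0\}$ does not contribute, since $\varrho$ and
$\nabla\varrho^m$ vanish continuously there. For (b), the monotonicity of $s^{m-1}$ shows that, on either side of $\theta$,
\[
\partial_t\Psi_m=\Lambda a\int_\theta^\varrho\frac{ms^{m-1}}{(s-a)^2}\,ds
\le\Lambda a\kappa\Bigl(\frac1{\theta-a}-\frac1{\varrho-a}\Bigr).
\]
Hence $\partial_t\Psi_m+\kappa F\varrho/(\varrho-a)\le\kappa\Lambda\theta/(\theta-a)$.
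\end{proof}

\begin{corollary}\label{co:speed}
Given $0<a_0<\theta<1$, $M_0>0$ and $r\in(0,1]$, there are $\tau>0$ and $m_0$ such that the following
holds for all $m\ge m_0$, $t_1\ge0$ and streamlines $X$. If $p_m\le M_0$ for $t_1\le t\le t_1+\tau$, and
$\rho_m(\cdot,t_1)\le a_0$ in $B_r(X(t_1))$, then $\rho_m(\cdot,t)\le\theta$ in $B_{r/2}(X(t))$ for these $t$.
\end{corollary}

\begin{proof}
Take $a=a_0e^{\Lambda(t-t_1)}$ and $\phi$ from Lemma~\ref{le:hole} with $M$ large. Choose $\tau\le cr^2$ so
that $a\le(a_0+\theta)/2$. The left side of \eqref{super} is at least $1$. The right side is negative where
$\phi\ge0$, and at most $Cm\theta^{m-1}$ elsewhere. At the bottom of the tube $\rho_m\le a_0<\varrho_m[\phi]$, and
on its side $\Psi_m(\rho_m,t)\le\theta M_0/(\theta-a)<\phi$. Hence $\rho_m\le\varrho_m[\phi]$ in the tube.
\end{proof}

\subsection{Filling of holes}

\begin{lemma}\label{le:fill}
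Let $X$ be a streamline and $t_0\ge0$. If
\[
\lim_{r\to0}\ \limsup_{m\to\infty}\ r^{-n}\int_{B_r(X(t_0))}(1-\rho_m(x,t_0))_+\,dx=0,
\]
then $\lp(X(t),t)>0$ for all $t>t_0$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. Fix $0<t_1<T$. With $K:=\Lambda+nL+1$ and $r\le1$, put
\[
h(t):=\e r^2e^{-Kt},\qquad\psi:=h(t)-\e e^{2Lt}|x-X(t)|^2,\qquad0\le t\le T .
\]
Then $D\psi\le-Kh$. Fix $\e\le1$, independent of $r$, so that $-\Delta\psi\le F/2$ on $\{\psi\ge0\}$. Writing
$\rho=\rho_m$, define
\[
w:=(\psi-\rho^m)_+,\qquad\sigma:=(\psi_+^{1/m}-\rho)_+,\qquad G:=\int_\rho^\infty(\psi-s^m)_+\,ds .
\]
These functions vanish outside $B_r(X(t))$, and $w\le h$, $\sigma\le1$, $G\le w\sigma$. Also
$DG=\sigma D\psi-wD\rho$. Integration by parts gives
\begin{align*}
\frac d{dt}\int G&=\int\bigl(\sigma D\psi-|\nabla w|^2-w(\Delta\psi+F\rho)+G\divo\vb\bigr)\\
&\le\int\bigl((nL-K)h\sigma-|\nabla w|^2+Fw(\tfrac12-\rho)\bigr).
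\end{align*}
For large $m$ we have $w(\frac12-\rho)\le h\sigma$. Indeed, $\frac12-\rho\le\sigma$ where $\psi\ge2^{-m}$, and
$w\le m2^{1-m}\sigma$ elsewhere. By the choice of $K$,
\[
\mathcal E'\le-c\,\mathcal D,\qquad\text{where }\ \mathcal E:=r^{-n-2}\int G,\quad
\mathcal D:=r^{-n}\int\sigma+r^{-n-2}\int|\nabla w|^2 .
\]
Here and below the constants do not depend on $r$ or $m$. Fix $q>2$ with $H^1_0(B_1)\subset L^q(B_1)$.
The inequalities of H\"older and Sobolev, together with $\sigma\le1$, yield
\[
\mathcal E\le r^{-2}\Bigl(r^{-n}\int w^q\Bigr)^{1/q}\Bigl(r^{-n}\int\sigma\Bigr)^{1-1/q}\le C\mathcal D^{3/2-1/q}.
\]
Thus $\mathcal E'\le-c\,\mathcal E^\alpha$ with $\alpha<1$, and $\mathcal E$ vanishes from time $C\mathcal E(0)^{1-\alpha}$ on.
Now $\mathcal E(0)\le r^{-n}\int_{B_r(X(0))}(1-\rho(\cdot,0))_+$. For a suitable $r$ and all large $m$, we conclude
that $\mathcal E=0$ on $[t_1,T]$. There $\rho_m^m\ge\psi$, and so $p_m\ge\psi$.
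\end{proof}

\subsection{The half-relaxed limits}
In this subsection $\rho^0$ is regular, $\rho^0_m\to\rho^0$ in $L^1$, and \eqref{envelopes} holds.

\begin{lemma}\label{le:bounds}
For each $T$ there is $C$ such that $p_m\le C$ in $\Rn\times[C/m,T]$ for large $m$. Moreover
$\bar\rho(\cdot,0)\le\rho^0$. In particular $\bar\rho\le1$.
\end{lemma}

\begin{proof}
Suppose that the initial pressures are uniformly bounded and supported in a fixed ball. For
large $R$, the function $(Re^{(2L+4\Lambda)t}-\Lambda|x-X(t)|^2)_+$ is a supersolution of the pressure equation
that lies above $p_m$. So $p_m$ and its support are bounded in strips, uniformly in $m$, and
$\bar\rho\le1$. If $\rho^0(x)<a_0<\theta<1$, then Corollary~\ref{co:speed} with $t_1=0$ gives
$\bar\rho(x,0)\le\theta$. General data are treated in Appendix~\ref{sec:rough}.
\end{proof}

We do not prove that $\{\bar\rho=1\}$ is invariant. Instead we let $\Sigma$ be the smallest invariant set
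containing it. This set is closed, and it contains $\{\bar p>0\}\cap Q$.

\begin{lemma}\label{le:transport}
We have $\lr\ge\min(1,\rho^E)$, $\lr(\cdot,0)\ge(\rho^0)_*$ and $\Sigma_0=\Omega^0$. Outside $\Sigma$,
$\lr=\bar\rho=\rho^E<1$.
\end{lemma}

\begin{proof}
Fix a streamline $X$ and put $\omega:=e^{(2L+\Lambda)t}|x-X(t)|^2$, so that $D\omega\ge F\omega$. Let
$\mu\in C^1([0,T];(0,1))$ satisfy $\mu(0)<(\rho^0)_*(X(0))$ and $\mu'<F(X(t),t)\mu$. For large $K$ the function
$\varrho:=(\mu-K\omega)_+$ is supported in a thin tube, and $D\varrho-F\varrho\le\mu'-F\mu\le-c<0$ where $\varrho>0$.
Since $\Delta\varrho^m\to0$ uniformly, $\varrho$ is a subsolution of \eqref{pme} for large $m$, and $\varrho\le\rho_m$
by \eqref{envelopes}. The supremum over $\mu$ gives the two lower bounds. The set $\{(\rho^0)_*=1\}$ is
dense in $\Omega^0$, so these bounds and Lemma~\ref{le:bounds} give $\Sigma_0=\Omega^0$.

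Now let $(X(t_0),t_0)\notin\Sigma$. Then $X(0)\notin\Omega^0$, and $\bar\rho<1$ on $X$ up to some time $T>t_0$.
Hence there is $\theta<1$ such that $\rho_m<\theta$ in a tube around $X$ over $[0,T]$, for large $m$. Take
$\mu(0)>\rho^{E,0}(X(0))$ and $\mu'>F(X(t),t)\mu$. For $K$ and then $m$ large, $\varrho:=\mu+K\omega$ is a
supersolution on $\{\varrho<\theta\}$ that dominates $\rho_m$ on the parabolic boundary of this set. Thus
$\bar\rho(X(t_0),t_0)\le\mu(t_0)$. The infimum over $\mu$ gives $\bar\rho\le\rho^E$ at this point, and the claim follows
since $\min(1,\rho^E)\le\lr\le\bar\rho<1$ there.
\end{proof}

\begin{proposition}\label{pr:limits}
The pair $(\bar p,\Sigma)$ is a subsolution of \eqref{hs}, and $\Sigma$ is bounded in strips. The function
$\lp$ is a supersolution. It is positive for $t>0$ on every streamline with $(\rho^0)_*(X(0))=1$.
\end{proposition}

\begin{proof}
We check the conditions of Lemma~\ref{le:local}. The positive barriers \eqref{elliptic} are a super-
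and a subsolution of the pressure equation for large $m$. So the argument given there proves (A1) and
(B1). We have $\lr=1$ where $\lp>0$ and where $\rho^E\ge1$. Hence Lemma~\ref{le:fill} gives (B2), and it
also gives the last assertion.

If (A2) fails at $z=(x_0,t_0)$, then $\bar\rho(z)=1$ by the definition of $\Sigma$. On the other hand
$\bar\rho=\rho^E<a_0<1$ in a tube at $z$ for $t<t_0$. Corollary~\ref{co:speed}, with $t_1$ slightly less than
$t_0$, gives $\bar\rho(z)<1$, a contradiction.

If (A3) fails at $z=(x_0,t_0)$, then $D\phi(z)>0$. So $\phi<0$ on the streamline just before $z$, and this part of
the streamline is not in $\Sigma$. Again $\bar\rho(z)=1$. Choose
\[
\rho^E(z)<a_0<\theta<1,\qquad\beta>\beta_0>\frac1{1-a_0},\qquad\text{with }D\phi>\beta|\nabla\phi|^2\text{ at }z,
\]
and let $a=a_0e^{\Lambda(t-t_0)}$. For large $K$, the function $\psi_+$ in \eqref{perturb} satisfies
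\eqref{super} in a small tube $E$ at $z$: the left side is positive and the right side is negative. For
large $m$ we have $\rho_m\le\varrho_m[\psi_+]$ near $\partial_PE$. At points of $\Sigma$ this follows from
\eqref{boundary} and \eqref{asymp}, and at other points from $\bar\rho=\rho^E<a$. By comparison,
$\rho_m\le\varrho_m[\psi_+]$ in the tube. Since $\psi_+(z)<0$, we get $\bar\rho(z)\le\theta$, a contradiction.

If (B3) fails at $z$, choose constants $0\le a<\theta<1$, with $a=0$ or $a<\rho^E(z)$, and
$0<\beta<\beta_0:=1/(1-a)$, such that $D\phi<\beta|\nabla\phi|^2$ at $z$. By Lemma~\ref{le:shift}(a),
$\varrho_m[\psi_-]$ is a subsolution in a small tube $E$ at $z$. Since $\lr\ge\min(1,\rho^E)$, equality holds in
\eqref{asymp} for $\rho=\rho_m$. So \eqref{boundary} gives $\psi_-\le\Psi_m(\rho_m,t)$ on $\partial_PE$ for large $m$,
and hence in $E$. It follows that $\beta_0\lp(z)\ge\e$, a contradiction.

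Finally, suppose that $\Sigma\cap\{t\le t_1\}$ is bounded, as it is for $t_1=0$. Then $\bar\rho(\cdot,t_1)=0$
outside a ball. Apply Corollary~\ref{co:speed} to distant streamlines, with $r=1$ and starting time
$t_1+C/m$. It shows that $\Sigma\cap\{t\le t_1+\tau/2\}$ is bounded, with $\tau$ independent of $t_1\le T$.
\end{proof}

\subsection{Comparison principle}

\begin{theorem}\label{th:comparison}
Let $(u,\Sigma)$ be a subsolution of \eqref{hs}, with $\Sigma$ bounded in strips. Let $v$ be a supersolution
for a continuous source $\tilde F>F$ and an external density $\tilde\rho^E$ with
$D\tilde\rho^E=\tilde F\tilde\rho^E$ and $\tilde\rho^E(\cdot,0)\ge\rho^E(\cdot,0)$. Put $Z:=\cl{\{v=0\}}$. If
$\Sigma_0\cap Z_0=\emptyset$, then $\Sigma\cap Z=\emptyset$ and $u\le v$.
\end{theorem}

\begin{proof}
\emph{1. The pressures.} Fix $T$. Choose $\gamma<1$ and $\delta>0$ such that $F(z)<\gamma\tilde F(z')$ whenever
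$z\in\Sigma\cap\{t\le T\}$ and $|z-z'|<\delta$. Put $d(t,s):=\dist(\Sigma_t,Z_s)$. For $t,s\in(0,T]$ we claim that
\begin{equation}\label{order}
u(x,t)\le\gamma v(y,s)\qquad\text{if }|x-y|<d(t,s)\text{ and }|(x,t)-(y,s)|<\delta .
\end{equation}
Otherwise $u(\cdot,t)-\gamma v(\cdot+y-x,s)$ has a positive maximum at some $x'\in\Sigma_t$. As
$x'+y-x\notin Z_s$, this function is strictly subharmonic near $x'$ by (A1) and (B1), which is impossible.
In view of \eqref{order}, it suffices to show that $\Sigma$ and $Z$ do not meet in $\{t\le T\}$. Suppose that
they do.

\emph{2. A closest pair.} Let $L'$ be a Lipschitz constant of $\vb$ in $(x,t)$ near $\Sigma\cap\{t\le T\}$. For
$\eta>0$, let $z_1=(x_1,t_1)\in\Sigma$ and $z_2=(x_2,t_2)\in Z$ minimize
\[
\Phi:=e^{8L't}\bigl(|x-y|^4+(t-s)^4\bigr)+\eta t\qquad\text{over }(x,t)\in\Sigma,\ (y,s)\in Z,\ t,s\le T .
\]
The minimum $\Phi_0$ is at most $\eta T$. So along a sequence $\eta\to0$ both points tend to some
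$z_*\in\Sigma\cap Z$, and $z_*\in Q$ by assumption. By (B2), $\tilde\rho^E\le1$ on $Z\cap Q$. By \eqref{stream}, $\rho^E(z_*)$ is
either zero or less than $\tilde\rho^E(z_*)$. We can therefore fix $\eta$ such that $t_1,t_2>0$,
$|z_1-z_2|<\delta/2$, and
\begin{equation}\label{gap}
0\le\gamma\bigl(1-\tilde\rho^E(z_2)\bigr)<1-\rho^E(z_1).
\end{equation}

We have $d_0:=|x_1-x_2|>0$. Otherwise \eqref{sqrt} and (B2) provide points of $\Sigma_{t_1-s}$ and $Z_{t_2-s}$ at
distance $O(\sqrt s)$, for which $\Phi\le\Phi_0-\eta s+O(s^2)$. By minimality, for $t\le t_1$ and $s\le t_2$
near $t_1$ and $t_2$,
\[
d(t,s)\ge g(t,s):=\bigl[(\Phi_0-\eta t)e^{-8L't}-(t-s)^4\bigr]^{1/4}.
\]
At $(t_1,t_2)$ we have $g=d_0$ and
\[
-g_t-g_s>\frac{2L'\bigl(d_0^4+(t_1-t_2)^4\bigr)}{d_0^3}\ge L'\bigl(d_0+|t_1-t_2|\bigr)\ge|\vb(z_1)-\vb(z_2)| .
\]
Let $\nu:=(x_2-x_1)/d_0$. We can choose $V_1<-g_t$ and $V_2>g_s$ so that the numbers
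$W_i:=V_i-\vb(z_i)\cdot\nu$ satisfy $W_1>W_2$. Define
\[
R_1(t):=\tfrac12d_0+V_1(t_1-t),\qquad R_2(s):=\tfrac12d_0-V_2(t_2-s).
\]
Then $d(t,s)\ge R_1(t)+R_2(s)$ for $t$ and $s$ in short closed intervals $I_1$ and $I_2$ that end at $t_1$ and $t_2$.

\emph{3. Concentric balls.} Put the origin at the midpoint of $x_1$ and $x_2$. Taking $s=t_2$, and then
$t=t_1$, we see that $B_{R_1(t)}$ misses $\Sigma_t$ and that $B_{R_2(s)}$ misses $Z_s$. For small $h>0$ let
\[
A:=\min\{v(y,s):s\in I_2,\ |y|\le R_2(s)-h\}>0 .
\]
If $t\in I_1$ and $|x|<R_1(t)+h$, then $|x-y|<d(t,s)$ for all these $(y,s)$. By \eqref{order},
$u(x,t)\le\gamma A$.

Set $\xi_1:=|x|-R_1(t)$, $\xi_2:=R_2(s)-|y|$, $k:=h^{-1/2}$, and
\[
\phi_1:=\alpha_1\frac{1-e^{-k\xi_1}}k,\qquad\phi_2:=\alpha_2\frac{e^{k\xi_2}-1}k,\qquad
\alpha_2:=\frac{Ak}{e^{kh}-1},\qquad\alpha_1:=\gamma e^{kh}\alpha_2+h^{1/4}.
\]
For small $h$ we have $-\Delta\phi_1\ge\frac12h^{-1/4}\ge F$ and $\Delta\phi_2\ge0$ in the annuli $\{0<\xi_i<h\}$. Both
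functions vanish at $\xi_i=0$, while $\phi_1\ge\gamma A$ and $\phi_2=A$ at $\xi_i=h$. At each time, the maximum
principle gives $u\le\phi_1$ on $\{0\le\xi_1<h\}$ and $\phi_2\le v$ on $\{\xi_2\le h\}$. (For $u$, first decrease
$R_1$ slightly and then pass to the limit.) Now (A3) at $z_1$ and (B3) at $z_2$ read
\[
(1-\rho^E(z_1))W_1\le\alpha_1,\qquad\alpha_2\le(1-\tilde\rho^E(z_2))W_2 .
\]
In particular $W_2>0$. We insert the definition of $\alpha_1$ and let $h\to0$, to find
$(1-\rho^E(z_1))W_1\le\gamma(1-\tilde\rho^E(z_2))W_2$. This contradicts \eqref{gap} and $W_1>W_2$.
\end{proof}

\section{Convergence of the density and the pressure}\label{sec:convergence}

\subsection{The limit density}
Let $\rho^k_m$ solve \eqref{pme} with source $f+1/k$ and the regular initial data
$\max(\chi_{\Omega^{0,k}},\rho^{E,0})$, where $\Omega^{0,k}:=\{\dist(\cdot,\Omega^0)\le1/k\}$. Its external density is
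$e^{t/k}\rho^E$. Let $\bar p^k$, $\lp^k$ and $\Sigma^k$ be the associated limits. By
Proposition~\ref{pr:limits}, the closure of $\{\lp^k=0\}\cap Q$ misses $\interior\Omega^{0,k}\times\{0\}$. So
Theorem~\ref{th:comparison} gives, in $Q$,
\begin{equation}\label{interlace}
\Sigma^{k+1}\subset\{\lp^k>0\}\subset\Sigma^k,\qquad\bar p^{k+1}\le\lp^k\le\bar p^k .
\end{equation}
We define
\[
\Omega:=\bigcap_k\Sigma^k,\qquad p:=\inf_k\bar p^k=\inf_k\lp^k,\qquad
\rho:=\chi_\Omega+\rho^E\chi_{\Omega^{\mathsf c}} .
\]
The set $\Omega$ is closed and bounded in strips, and $\Omega_0=\Omega^0$. The function $p$ is USC.
Proposition~\ref{pr:zone} will show that $\Omega=\cl{\{p>0\}}$.

\begin{proposition}\label{pr:L1}
If $\rho^0_m\to\rho^0$ in $L^1(\Rn)$, then $\rho_m(\cdot,t)\to\rho(\cdot,t)$ in $L^1(\Rn)$ for each $t\ge0$, and
$\rho_m\to\rho$ in $L^1$ of every strip.
\end{proposition}

\begin{proof}
As $m\to\infty$, $\rho^k_m$ tends to $1$ in $\Omega\cap Q$ by \eqref{interlace}, and to $e^{t/k}\rho^E$ outside $\Sigma^k$ by
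Lemma~\ref{le:transport}. These functions and their supports are uniformly bounded in strips. With
\eqref{contraction} we obtain
\[
\limsup_{m\to\infty}\|(\rho_m-\rho)(\cdot,t)\|_{L^1}\le
C\bigl(|\Omega^{0,k}\setminus\Omega^0|+|\Sigma^k_t\setminus\Omega_t|+1/k\bigr).
\]
Let $k\to\infty$. The second claim follows by dominated convergence in $t$.
\end{proof}

\subsection{The congested zone and uniform convergence}
From now on $\bar p$, $\lp$ and $\Sigma$ belong to any sequence as in Theorem~\ref{main}(b), for example
$\rho^0_m=\rho^0$. Comparison with each $\lp^k$ gives
\begin{equation}\label{below}
\Sigma\subset\Omega,\qquad\lp\le\bar p\le p\quad\text{in }Q .
\end{equation}

\begin{lemma}\label{le:stable}
The pair $(p,\Omega)$ is a subsolution of \eqref{hs}, and $p_*$ is a supersolution.
\end{lemma}

\begin{proof}
Let $\phi$ be a superbarrier with $p<\phi$ on $\Omega\cap\partial_PE$. For large $k$ it is also a superbarrier for
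the $k$-th problem. The compact sets $\{\bar p^k\ge\phi\}\cap\Sigma^k\cap\partial_PE$ decrease and have empty
intersection, so they are empty for large $k$. Hence $p\le\bar p^k<\phi$ on $\Omega\cap E$.

Let $\phi$ be a subbarrier on a tube $E$, with $\phi<p_*$ on $\partial_PE$. For small $\e>0$, $\phi+\e$ has the same
properties on a slightly longer tube, and it is a subbarrier for the $k$-th problem for every $k$. Thus
$\phi+\e<\lp^k$ there, and $\phi<p_*$ in $E$. Finally, $p_*\ge\lp$ gives $\{\rho^E\ge1\}\cap Q\subset\cl{\{p_*>0\}}$.
\end{proof}

\begin{proposition}\label{pr:zone}
Let $O$ be the interior of $\Omega\cap Q$. Then $\{\lp>0\}\cap Q=\{p_*>0\}=O$ and $\cl O=\Omega$. Moreover $p$ is a
viscosity solution of \eqref{hs} with initial density $\rho^0$.
\end{proposition}

\begin{proof}
The open sets $\{\lp>0\}\cap Q\subset\{p_*>0\}$ lie in $\Omega$, hence in $O$. Conversely, Proposition~\ref{pr:L1} and
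Lemma~\ref{le:fill} show that
\begin{equation}\label{density}
\lp(X(t),t)>0\text{ for all }t>s\quad\text{if $X(s)$ is a Lebesgue density point of }\Omega_s .
\end{equation}
Every point of $O$ is reached in this way, which proves the first claim. It follows that $\cl O$ is
invariant and contains $\{\rho^E\ge1\}$ and $\Omega^0\times\{0\}$, by Proposition~\ref{pr:limits}. Also, by
\eqref{density}, almost every point of $\Omega_t$ lies in $(\cl O)_t$. So $p(\cdot,t)=0$ almost everywhere outside this
closed set. By (A1) and the mean value inequality, $p=0$ outside $\cl O$.

Suppose that $(X(t_0),t_0)\in\Omega\setminus\cl O$. Then $X$ avoids $\cl O$ on $[0,t_0]$. For small $r$, so does the set
$\{\phi\le0\}\cap\{t\le t_0\}$, where
\[
\phi:=e^{(2L+1)t}|x-X(t)|^2-r^2 .
\]
Let $z$ be an earliest point of $\Omega\cap\{\phi\le0\}$. Then $z\in Q$, $\rho^E(z)<1$, and $p=0$ near $z$. By (A2),
$\phi\ge0$ on $\Omega$ up to the time of $z$. We apply (A3) to $\e\phi$ and let $\e\to0$, to get $D\phi(z)\le0$. But
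$D\phi(z)\ge r^2$ by \eqref{stream}. Hence $\Omega=\cl O$.

By Lemma~\ref{le:stable}, $p$ is now a viscosity solution. By \eqref{density}, $O_t$ contains almost all of the
image of $\Omega^0$ under the flow, which gives \eqref{attain}.
\end{proof}

\begin{corollary}\label{co:unique}
Every viscosity solution $u$ with initial density $\rho^0$ has congested zone $S=\Omega$.
\end{corollary}

\begin{proof}
Comparison of $(u^*,S)$ with each $\lp^k$ gives $S\subset\Omega$. Since $\Omega$ is closed and bounded in strips,
$|\Omega_\tau\setminus\Omega^0|\to0$ as $\tau\to0$. By \eqref{attain}, there are finite unions of closed balls
$A^\tau\subset\{u_*(\cdot,\tau)>0\}\subset\Omega_\tau$ with $|\Omega_\tau\setminus A^\tau|\to0$.

Let $\rho^\tau_m$ solve \eqref{pme} for $t>\tau$, with source $f-\tau F$ and the regular data
$\max(\chi_{A^\tau},e^{-2\Lambda\tau}\rho^E(\cdot,\tau))$ at time $\tau$. By Theorem~\ref{th:comparison}, started at time
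$\tau$, its set $\Sigma^\tau$ lies in $\{u_*>0\}$. So $\limsup_m\rho^\tau_m\le\rho^E$ outside $S$, by
Lemma~\ref{le:transport}. For $t>\tau$, Proposition~\ref{pr:L1} and \eqref{contraction} yield
\[
\int_{\Omega_t\setminus S_t}(1-\rho^E)\,dx\le\limsup_{m\to\infty}\|(\rho_m-\rho^\tau_m)(\cdot,t)\|_{L^1}
\le C\bigl(|\Omega_\tau\setminus A^\tau|+\tau\bigr).
\]
Let $\tau\to0$. Since $\rho^E<1$ in $Q\setminus S$, the open set $O\setminus S$ has measure zero, so it is empty. Thus
$\Omega=\cl O\subset S$.
\end{proof}

\begin{remark}\label{re:example}
Condition \eqref{attain} cannot be dropped. Let $n=1$, $\vb=0$, $f=1$ and $\rho^0=\chi_{[-1,1]}$, so that
$\Omega_t=[-e^t,e^t]$. Take open intervals $J_i\subset(-1,1)$ with dense union and total length at most $1/2$.
Starting from $J_1\cup\dots\cup J_i$ there is an explicit LSC solution $u_i$. Each component $(\alpha,\beta)$ carries
the pressure $\frac12(x-\alpha)(\beta-x)$ and dilates at unit rate about its midpoint, and components merge on
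contact. The $u_i$ increase to a viscosity solution $u$, by the proof of Lemma~\ref{le:stable} with
sub- and supersolutions exchanged. Its congested zone has $S_0=[-1,1]$. However, each component at time
$t$ meets $[-1,1]$ and has length at most $e^t/2$. So $S_t\ne\Omega_t$ once $e^t>2$.
\end{remark}

\begin{corollary}\label{co:density}
For the data in Theorem~\ref{main}(b), $\rho_m\to\rho$ locally uniformly in $\cl Q\setminus\partial\Omega$.
\end{corollary}

\begin{proof}
Outside $\Omega$ we have $\lr=\bar\rho=\rho^E$, by \eqref{below} and Lemma~\ref{le:transport}. In $O$ we have
$\lp>0$, so $\lr=\bar\rho=1$. The same equality holds on $\interior\Omega^0\times\{0\}$ by Lemma~\ref{le:transport}.
\end{proof}

As in \cite{KPW}, the regularity of $\Omega$ is measured by the inner and outer solutions of the Dirichlet problem,
\begin{align*}
p^{\rm in}&:=\sup\{h\in C^\infty(Q):-\Delta h\le F\text{ in }\Omega,\ h\le0\text{ in }Q\setminus O\},\\
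p^{\rm out}&:=\inf\{h\in C^\infty(Q):-\Delta h\ge F\text{ in }\Omega,\ h\ge0\}.
\end{align*}

\begin{corollary}\label{co:pressure}
Take data as in Theorem~\ref{main}(b) and an open set $\mathcal N\subset Q$. Suppose that each
$(x,t)\in\Omega\cap\mathcal N$ satisfies one of the following:
\begin{itemize}
\item[(i)] $p^{\rm in}(x,t)=p^{\rm out}(x,t)$;
\item[(ii)] $x\in\cl G$ for a component $G$ of $O_t$, and $\Omega_t$ has an exterior cone at each point of $\partial G$.
\end{itemize}
Then $p_m\to p$ locally uniformly in $\mathcal N$.
\end{corollary}

\begin{proof}
By \eqref{below} it suffices to show that $p\le\lp$ in $\mathcal N$. This is clear outside $\Omega$.

If $h$ is admissible for $p^{\rm out}$, then by (A1) the function $p-(1+\e)h$ has no positive maximum at any
fixed time. If $h$ is admissible for $p^{\rm in}$, the same holds for $(1-\e)h-\lp$, by (B1) and
Proposition~\ref{pr:zone}. Hence $p^{\rm in}\le\lp\le p\le p^{\rm out}$, which settles case (i).

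In case (ii), let $y\in\partial G$. As $p(\cdot,t)$ vanishes on a cone at $y$, the mean value inequality and upper
semi-continuity give $p(y,t)\le(1-c)p(y,t)$ with $c>0$. So $p(\cdot,t)=0$ on $\partial G$. The USC function
$(p-\lp)(\cdot,t)$ is subharmonic in $G$, and is therefore nonpositive in $\cl G$.
\end{proof}

\begin{remark}
Condition (i) is the hypothesis of \cite[Corollary~4.11]{KPW}, and (ii) covers Lipschitz boundaries. It is
necessary to look at all of $\partial G$. When two intervals merge as in Remark~\ref{re:example}, the pressure
jumps in time even near their outer endpoints; see also \cite{CKM}.
\end{remark}

\section{Perimeter of the congested zone}\label{sec:bv}

The assumption in \cite[Proposition~5.2]{KPW} is that $\int((1+r)\sup_{B_r(x)}\rho^0-\rho^0(x))\,dx\le Cr$ for small $r$.
It implies $\|\rho^0(\cdot+y)-\rho^0\|_{L^1}\le2C|y|$ for small $y$, and hence $\rho^0\in BV(\Rn)$.

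\begin{proposition}\label{pr:perimeter}
Let $\rho^0\in BV(\Rn)$ be regular, and let $L$ also be a Lipschitz constant of $F$ in $x$. Let $t>0$, and let $U$ be
either $\Omega_t$ or $\{p(\cdot,t)>0\}$. If $\mathcal N\subset\Rn$ is open and $\rho^E(\cdot,t)\le1-\delta$ in
$\mathcal N\setminus U$, where $0<\delta\le1$, then
\[
\Per(U,\mathcal N)\le\delta^{-1}e^{(L+\|f\|_\infty)t}\|\rho^0\|_{BV}.
\]
\end{proposition}

\begin{proof}
Take $\rho^0_m=\rho^0$. Differentiate the density equation in \eqref{pressure} in $x$ and multiply by the unit vector
$\nabla\rho_m/|\nabla\rho_m|=\nabla\rho_m^m/|\nabla\rho_m^m|$. Kato's inequality gives
\[
D|\nabla\rho_m|\le\Delta|\nabla\rho_m^m|+(F+L)|\nabla\rho_m|+L\rho_m .
\]
To justify this, regularize by replacing $\rho^m$ with $\rho^m+\e\rho$, which keeps the solutions integrable.
Thus $y:=\int(|\nabla\rho_m|+\rho_m)$ satisfies $y'\le(L+\|f\|_\infty)y$. By Proposition~\ref{pr:L1} and lower
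semi-continuity,
\[
\|\rho(\cdot,t)\|_{BV}\le e^{(L+\|f\|_\infty)t}\|\rho^0\|_{BV}.
\]
For $1-\delta<s<1$ the set $\{\rho(\cdot,t)>s\}$ coincides with $\Omega_t$ in $\mathcal N$. The coarea formula gives the
bound for $\Per(\Omega_t,\mathcal N)$.

It remains to see that $A:=(\mathcal N\cap\Omega_t)\setminus U$ is null when $U=\{p(\cdot,t)>0\}$. Let $A^s$ be the image
of $A$ under the flow back to time $s<t$. By \eqref{density}, $|A^s\cap\Omega_s|=0$, so
$\int_{A^s}\rho(\cdot,s)=\int_{A^s}\rho^E(\cdot,s)$. Since $\rho_m^m$ is bounded, \eqref{pme} shows that $\rho$ is weakly-$*$
continuous in time. Also $\chi_{A^s}\to\chi_A$ in $L^1$ as $s\uparrow t$. Hence
$|A|=\int_A\rho^E(\cdot,t)\le(1-\delta)|A|$.
\end{proof}

\appendix

\section{Uniform bounds for general initial data}\label{sec:rough}

We complete the proof of Lemma~\ref{le:bounds}. No constant below depends on $\|\rho^0_m\|_\infty$, so by
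truncation we may assume that each $\rho^0_m$ is bounded. We use Nash's estimate \cite{N} in the following
form. If $\sigma\ge0$ and $D\sigma\le\divo(\kappa\nabla\sigma)+\Lambda\sigma$ with a bounded coefficient $\kappa\ge\kappa_0>0$, then
\begin{equation}\label{nash}
\|\sigma(\cdot,s)\|_\infty\le C(n,L,\Lambda)\,(\kappa_0s)^{-n/2}\|\sigma(\cdot,0)\|_{L^1},\qquad0<s\le1 .
\end{equation}
Its proof applies Nash's inequality to the energy estimates of the linear equation and of its adjoint.
The drift enters only through $|\divo\vb|\le nL$.

\emph{1. The pressure bound.} Apply \eqref{contraction} to $\rho_m$ and the solution with data $\rho^0$, whose pressure
and support are bounded. This gives $\|(\rho_m(\cdot,t)-1)_+\|_{L^1}\le\e_m$ for $t\le T$, with $0<\e_m\to0$. For $k\ge1$ put
\[
\lambda_k:=e^{k/m},\qquad\ell_k:=\min\Bigl(1,\frac{\e_m}{\lambda_k-1}\Bigr)^{1/n},\qquad
s_k:=\frac{B\ell_k^2}{m\lambda_k^{m-1}} .
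\]
Chebyshev's inequality gives $|\{\rho_m(\cdot,t)>\lambda_k\}|\le C\ell_k^n$. Suppose that $\rho_m(\cdot,t)\le\lambda_{k+2}$. Then
$\sigma(\cdot,s):=(\rho_m(\cdot,t+s)-\lambda_ke^{\Lambda s})_+$ has initial mass at most $C\lambda_k\ell_k^n/m$, and \eqref{nash}
applies with $\kappa_0=m\lambda_k^{m-1}$. We obtain
\[
\rho_m(\cdot,t+s_k)\le\lambda_k\bigl(e^{\Lambda s_k}+CB^{-n/2}/m\bigr)\le\lambda_{k+1}\qquad\text{for }k\ge k_0,
\]
if first $B\ge1$ and then $k_0$ are large, independently of $m\ge2$. Here we used $\lambda_k^{m-1}\ge e^{k/2}$. In between,
$\rho_m\le e^{\Lambda s_k}\lambda_{k+2}\le\lambda_{k+3}$.

Start at $t=0$ with a large $k$, and descend to $k_0$ through consecutive time intervals $I_k$ of length $s_k$.
They fill an interval $[0,t_m]$ with $t_m\le C/m$. Repeating the last step gives $\rho_m\le\lambda_{k_0+3}$, and hence
$p_m\le C$, on $[t_m,T]$.

\emph{2. The initial layer.} On $I_k$ let $\ell(t):=\ell_k$, and let $\Pi(t)$ decrease exponentially from
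$\lambda_{k+1}^{m-1}$ to $\lambda_k^{m-1}$. Then $\ell\le1\le\Pi$ and $\ell$ is nondecreasing. On $[0,t_m]$,
\[
\rho_m^{m-1}\le e^3\Pi,\qquad0\le-\frac{\Pi'}\Pi\le\frac{m\Pi}{\ell^2},\qquad
J(t):=\int_0^t\frac\Pi\ell\le\frac Cm\sum_k\ell_k\le C\int_0^\infty\min\Bigl(1,\frac{\e_m}{e^y-1}\Bigr)^{1/n}dy\to0 .
\]
Fix a point, which we take as the origin, and numbers $\rho^0(0)<a_0<\theta<\theta'$. By \eqref{envelopes} there is
$r\le1$ with $\rho^0_m\le a_0$ in $B_r$ for large $m$. We claim that, for large $m$,
\begin{equation}\label{layer}
\rho_m\le\theta'\quad\text{in }B_{r/2}\times[0,t_m].
\end{equation}
Only the initial interval on which $e^3\Pi\ge(\theta')^{m-1}$ needs attention, and there $m\theta^{m-1}=o(\Pi)$.
We use Lemma~\ref{le:shift}(b) with $a=a_0e^{\Lambda t}$ and
\[
\phi:=A\Pi\,\bigl(H(\xi)-H(1)\bigr)+J,\qquad H:=\tanh,\qquad\xi:=2+\frac N\ell\bigl(|x|^2-r^2+KJ\bigr),
\]
in the shrinking ball $\{\xi<2\}$. The constants $N$, $A$, $K$ and then $m$ are taken large, in this order. At the
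jumps of $\ell$ the function $\phi$ jumps upward, which preserves the comparison. Between them, by the choice of $K$,
\[
D\phi-|\nabla\phi|^2\ge\Pi+\frac{\Pi^2H'}{\ell^2}-\frac{m\Pi}{\ell^2}\,\phi_+,\qquad
\Delta\phi=\frac{A\Pi H'}{\ell^2}\bigl(2nN\ell-8N^2|x|^2H\bigr).
\]
Where $\phi\le0$ we have $m\varrho^{m-1}\le m\theta^{m-1}=o(\Pi)$, and \eqref{super} follows. Where $\phi>0$ we have
$\frac12\le\xi\le2$ and $|x|^2\ge r^2/2$, so $\Delta\phi\le-A\Pi/\ell^2$ by the choice of $N$. Since $\phi\le C\varrho^{m-1}$ by
\eqref{Psi}, inequality \eqref{super} holds there by the choice of $A$.

On $\{\xi=2\}$ we have $\Psi_m(\rho_m,t)\le C\Pi\le\phi$, and initially $\rho_m\le a_0<\varrho_m[\phi]$. Hence
$\rho_m\le\varrho_m[\phi]$. In $B_{r/2}$ we have $\xi\le0$ and $\phi<0$, which proves \eqref{layer}.

Step 1 and \eqref{layer} give $\bar\rho(0,0)\le1$. If $\rho^0(0)<1$, we take $\theta'$ close to $\rho^0(0)$ and apply
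Corollary~\ref{co:speed} from time $t_1=t_m$. This gives $\bar\rho(0,0)\le\rho^0(0)$. \qed

\end{document}
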